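\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sj}{\mathsf{j}}
\newcommand{\sch}{\mathsf{s}}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\DeclareMathOperator*{\res}{res}

\title[Topological recursion via the residue theorem]
{Topological recursion for weighted double Hurwitz numbers via the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

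\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bychkov, Dunin-Barkowski, Kazarian,
and Shadrin that weighted double Hurwitz numbers with two nonzero sets of times
satisfy topological recursion, for weights that combine a rational function
with completed cycles.

We start from the differentials of topological recursion. The residue theorem
shows that their generating function solves a linear equation that
characterizes the hypergeometric tau function. The proof does not use mixed
correlators, closed formulas for $n$-point functions, the $x-y$ duality, or any
previously known case of the theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper gives a new proof of the main theorem of Bychkov, Dunin-Barkowski,
Kazarian, and Shadrin~\cite[Theorem~5.7]{BDKS}. That theorem establishes
topological recursion~\cite{EO} for hypergeometric tau functions in which both
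sets of times are nonzero. Its special cases include the two-matrix
model~\cite{CEO}, the weighted Hurwitz numbers of~\cite{ACEH}, and Hurwitz
numbers with completed cycles~\cite{DKPS}.

The original proof shows that the Hurwitz generating functions are rational on
the spectral curve and then analyses their poles. We go in the opposite
direction. The differentials of topological recursion are rational and have the
right poles by construction, so it is enough to identify their generating
function with the tau function. This takes one linear equation, which we verify
by applying the residue theorem to one $1$-form.

We first recall topological recursion, then state the theorem and outline the
proof, and finally discuss the earlier proofs and the origin of our tools.

\subsection{Topological recursion}

\subsubsection{The recursion}
Let $\Sigma=\C P^1$ with affine coordinate $z$. Let $dx$ be a rational $1$-form
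with simple zeros $p_1,\dots,p_N$, the \emph{ramification points}, and let
$\sigma_i$ be the involution near $p_i$ that preserves $x$. Let $\Theta$ be a
rational function that is holomorphic at each $p_i$, with $d\Theta(p_i)\ne0$.
Starting from $\omega^{(0)}_1=\Theta\,dx$ and
$\omega^{(0)}_2=B=dz_1dz_2/(z_1-z_2)^2$, one defines
\begin{multline}\label{eq:TR}
\omega^{(g)}_{n+1}(z_0,z_I)=\frac12\sum_{i=1}^N\res_{z=p_i}
\frac{\int_z^{\sigma_i(z)}B(z_0,\cdot)}
{\omega^{(0)}_1(\sigma_i(z))-\omega^{(0)}_1(z)}
\Big(\omega^{(g-1)}_{n+2}(z,\sigma_i(z),z_I)\\
+\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=I}}
\omega^{(g_1)}_{|I_1|+1}(z,z_{I_1})\,
\omega^{(g_2)}_{|I_2|+1}(\sigma_i(z),z_{I_2})\Big),
\end{multline}
where $I=\{1,\dots,n\}$ and the products containing $\omega^{(0)}_1$ are
omitted from the last sum. We write
$\omega_n=\sum_{g\ge0}\hbar^{2g-2+n}\omega^{(g)}_n$.

\subsubsection{Poles and loop equations}
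We use only two standard properties of these differentials, see
\cite{EO,BEO,BS}.
\begin{itemize}
\item[(TR1)] They are symmetric. For $2g-2+n>0$ they are rational, and
holomorphic on $(\Sigma\setminus\{p_1,\dots,p_N\})^n$.
\item[(TR2)] They satisfy the linear and quadratic loop equations: for all
$n\ge0$, the following expressions have no pole at $z=p_i$:
\begin{gather*}
\frac{1}{dx}\Big(\omega_{n+1}(z,z_I)+\omega_{n+1}(\sigma_i(z),z_I)\Big),\\
\frac{1}{(dx)^2}\Big(\omega_{n+2}(z,\sigma_i(z),z_I)
+\sum_{I_1\sqcup I_2=I}\omega_{|I_1|+1}(z,z_{I_1})\,
\omega_{|I_2|+1}(\sigma_i(z),z_{I_2})\Big).
\end{gather*}
\end{itemize}

\subsection{Results of the paper}

\subsubsection{Correlator functions}
Let $R$ be a rational function whose zeros and poles in $\C$ are simple, and
let $P$ be a polynomial, normalized by $R(0)=1$ and $P(0)=0$. With
$\cS(u)=(e^{u/2}-e^{-u/2})/u$, put
\[
\phi(\theta)=e^{\psi(\theta)}=R(\theta)e^{P(\theta)},\qquad
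\hat\phi(\theta)=R(\theta)e^{\cS(\hbar\partial_\theta)P(\theta)}.
\]
The hypergeometric tau function is
\[
Z(t,s)=\sum_\lambda \sch_\lambda(t/\hbar)\,\sch_\lambda(s/\hbar)
\prod_{(i,j)\in\lambda}\hat\phi(\hbar(j-i)),
\]
where the Schur functions $\sch_\lambda$ are written in power sum variables.
Fix $d$ and $e$, and set
\[
h^{(g)}_{k_1,\dots,k_m}=[\hbar^{2g-2}]\,
\partial_{t_{k_1}}\cdots\partial_{t_{k_m}}\log Z,\qquad
H^{(g)}_{m,0}=\sum_{k_1,\dots,k_m\ge1}h^{(g)}_{k_1,\dots,k_m}
X_1^{k_1}\cdots X_m^{k_m},
\]
where after differentiation $t=(t_1,\dots,t_d,0,\dots)$ and
$s=(s_1,\dots,s_e,0,\dots)$. The series $H^{(g)}_{0,n}(Y_1,\dots,Y_n)$ are
defined in the same way by derivatives in $s$.

\subsubsection{The spectral curve}
The spectral curve of~\cite[Section~4.1]{BDKS} is $\Sigma$ together with a
Laurent polynomial $\Theta(z)=\sum_{k=-d}^e\alpha_kz^k$ and two functions $X$
and $Y$. Here $X$ is a holomorphic coordinate on the disk $|z|\le1$ with
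$X=z+O(z^2)$, and $Y$ is a holomorphic coordinate on the disk $|z|\ge1$ with
$Y(\infty)=0$. They satisfy
\begin{gather}
X\,Y\,\phi(\Theta)=1,\label{eq:XY}\\
\Theta=\sum_{k=1}^d t_kX^{-k}+O(z)\quad(z\to0),\qquad
\Theta=\sum_{k=1}^e s_kY^{-k}+O(z^{-1})\quad(z\to\infty).\label{eq:ts}
\end{gather}
For small $(t,s)$ this curve exists and the form $dx=dX/X$ is rational, see
Section~\ref{sec:curve}. We call $(t,s)$ \emph{generic} if $s_e\ne0$, the zeros
of $dx$ are simple and different from $\infty$, and the zeros and poles of
$R(\Theta(z))$ in $1<|z|<\infty$ are simple.

\subsubsection{The theorem}

\begin{theorem}[{\cite[Theorem~5.7]{BDKS}}]\label{th:main}
All the series $h^{(g)}_{k_1,\dots,k_m}$ converge in a common neighborhood of
$(t,s)=0$. For generic $(t,s)$ in this neighborhood, the
differentials~\eqref{eq:TR} with $\omega^{(0)}_1=\Theta\,dX/X$ have the
following expansions at the origin in the coordinates $X_i=X(z_i)$:
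\begin{equation}\label{eq:main}
\omega^{(g)}_m=d_1\cdots d_mH^{(g)}_{m,0}
+\delta_{(g,m),(0,1)}\sum_{k=1}^d\frac{t_k\,dX_1}{X_1^{k+1}}
+\delta_{(g,m),(0,2)}\frac{dX_1dX_2}{(X_1-X_2)^2}.
\end{equation}
The same holds for $H^{(g)}_{0,n}$ and $\omega^{(0)}_1=\Theta\,dY/Y$, with the
roles of $(t,d,X,z)$ and $(s,e,Y,z^{-1})$ exchanged.
\end{theorem}

Both $Z$ and the curve are symmetric under this exchange, up to a rescaling of
$z$, so it suffices to prove the statement about $H^{(g)}_{m,0}$.

\begin{remark}
The hypotheses are those of~\cite{BDKS}, except that $P$ may have multiple
zeros. The condition $s_e\ne0$ only fixes the value of $e$. A zero of $dx$ at
$\infty$, where $\Theta$ has a pole, is excluded by the definition of the
recursion. The condition on $R(\Theta)$ is implicit in the proof
of~\cite[Lemma~5.3]{BDKS}; we relax it in Remark~\ref{rem:double}.
In~\cite{BDKS} the curve is written as $(1/X,-X\Theta)$, which gives the same
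$\omega^{(0)}_1$ and the same involutions.
\end{remark}

\subsubsection{Outline of the proof}
The tau function is, up to a factor, the only eigenvector with invertible
constant term of an explicit operator (Section~\ref{sec:evol}). The action of
this operator on the generating function of the $\omega^{(g)}_n$ is the
integral of a $1$-form over $|z|=1$ (Section~\ref{sec:proof}). Outside this
circle the form has poles only at the ramification points
(Section~\ref{sec:reg}), and its residues there vanish
(Section~\ref{sec:loop}). So the integral is zero. This gives~\eqref{eq:main}
as an identity of power series in $t$, and analytic continuation finishes the
proof. Apart from textbook analysis, we quote only (TR1), (TR2), and the
boson--fermion correspondence.

\subsection{Earlier work}

\subsubsection{Known proofs}
The proof in~\cite{BDKS} introduces mixed $(m,n)$-point functions and relates
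them by sums over graphs and Lagrange inversion, building on~\cite{BDKS22}. It
then deduces rationality by induction and removes the unwanted poles by the
methods of~\cite{BDKS24}. The results on mixed functions are of independent
interest; we neither use nor reprove them.

Bonzom, Chapuy, Charbonnier, and Garcia-Failde~\cite{BCCG} independently
treated the case $\deg P\le1$. They take the theorem for $t=0$
from~\cite{ACEH,BDKS24}, compute the disk and cylinder functions, and deform
the curve in $t$. The most conceptual known approach to weighted double Hurwitz
numbers is that of~\cite{ABDKS-sympl}, which rests on the $x-y$ swap
theorem~\cite{ABDKS-xy} and its logarithmic extension~\cite{ABDKS-log}. For
rational weights there is also an approach through Whittaker vectors of
$\mathcal W$-algebras~\cite{CDO,BCU}. The proof below needs none of these
results, and it treats the disk and the cylinder together with all other
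topologies.

\subsubsection{Origin of the tools}
The operator of Section~\ref{sec:evol} is a Kac--Schwarz operator~\cite{KS};
for hypergeometric tau functions such operators are known from the study of
quantum curves~\cite{ALS,ACEH}. The construction of the curve in
Section~\ref{sec:curve} is that of~\cite{BDKS}.

That the linear and quadratic loop equations imply higher ones goes back
to~\cite[Section~3]{DKPS}. Our short proof uses the second order equation
of~\cite{BPZ}, and reflects the identification of $\mathcal W_{1+\infty}$ at
central charge $2$ with $\mathcal W(\mathfrak{gl}_2)$~\cite{FKRW}. The kernel
of Section~\ref{sec:kernel} is a variant of the half-differential $\Omega_1$
of~\cite[Section~3.2]{ABDKS-sympl}.

Transporting constraints from the ramification points to a puncture is a known
way to obtain Virasoro constraints~\cite{Or,GZ} and, in singularity theory,
$\mathcal W$-constraints~\cite{BM}. What appears to be new is the regularity
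statement of Proposition~\ref{prop:reg} and its use to reduce
Theorem~\ref{th:main} to the residue theorem.

\section{The evolution equation: the case of formal series}\label{sec:evol}

\subsection{Operator formalism}
Let $\cL$ be the Lie derivative along $\partial_x=X\partial_X$ acting on
half-differentials. For $v_j=X^j\sqrt{dX}$ we have $\cL v_j=(j+\frac12)v_j$.

We recall the boson--fermion correspondence~\cite[Lectures~5 and~6]{KR}.
Identify $\sch_\lambda(q)$, where $q=(q_1,q_2,\dots)$, with
$v_{\lambda_1-1}\wedge v_{\lambda_2-2}\wedge\cdots$. Let $A=X^kf(\hbar\cL)$,
where $k\ge0$ and $f$ is a power series. Then $A$ acts on wedge products by the
Leibniz rule, the eigenvalue on the vacuum being subtracted if $k=0$. The
resulting operator $\widehat A$ on series in $q$ raises the degree by $k$,
where $\deg q_j=j$. One has $\widehat{X^k}=q_k$ for $k>0$ and
$\widehat\cL=\sum_j jq_j\partial_{q_j}$. If $f$ is a polynomial, then
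\begin{equation}\label{eq:BF}
\widehat A=\res_{X=0}\Big[A\Big((\Gamma-1)\frac{\sqrt{dX\,dX'}}{X-X'}\Big)
\Big]_{X'=X},
\end{equation}
where $A$ acts in the variable $X$ and
\[
\Gamma=\exp\Big(\sum_{j\ge1}\frac{(X')^{-j}-X^{-j}}{j}\,q_j\Big)
\exp\Big(\sum_{j\ge1}\big(X^j-(X')^j\big)\partial_{q_j}\Big).
\]

We take coefficients in $\Lambda=\C((\hbar))[[t_1,\dots,t_d]]$, and regard
$s_1,\dots,s_e$ as complex numbers. The shift $q\mapsto q+t/\hbar$ is an
automorphism of $\Lambda[[q]]$. Let $\widehat A_t$ and $\Gamma_t$ be the
conjugates of $\widehat A$ and $\Gamma$ by this shift, so that each $q_j$ is
replaced by $q_j+t_j/\hbar$.

\subsection{The equation and its solution}
Define
\begin{equation}\label{eq:A}
M=X\,\hat\phi(\hbar\cL+\hbar/2),\qquad
\bA=\hbar\cL-\sum_{k=1}^es_kM^k=\sum_{k=0}^eX^kf_k(\hbar\cL).
\end{equation}
Here $f_0(\theta)=\theta$, and
$f_k(\theta)=-s_k\prod_{i=1}^k\hat\phi(\theta+(i-\frac12)\hbar)$ for $k\ge1$.

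\begin{lemma}\label{lem:unique}
Let $\Phi\in\Lambda[[q]]$ vanish at $q=0$. If $e^{-\Phi}\widehat\bA_te^{\Phi}$
does not depend on $q$, then $e^\Phi=Z(t+\hbar q,s)/Z(t,s)$.
\end{lemma}

\begin{proof}
Let $\cD$ multiply $\sch_\lambda(q)$ by
$\prod_{(i,j)\in\lambda}\hat\phi(\hbar(j-i))$. Replacing $v_j$ by $v_{j+k}$ in
a wedge product adds boxes of contents $j+1,\dots,j+k$ to the partition. Since
$Mv_j=\hat\phi(\hbar(j+1))v_{j+1}$, this gives
$\widehat{M^k}=\cD q_k\cD^{-1}$. Hence
\[
\cD^{-1}\widehat\bA\,\cD=\hbar\sum_jjq_j\partial_{q_j}-\sum_ks_kq_k .
\]
By assumption, $T=\cD^{-1}e^{\Phi(q-t/\hbar)}$ is an eigenvector of the right
hand side, and $T(0)$ is invertible in $\Lambda$. Setting $q=0$ shows that the
eigenvalue is zero. The equation then determines $T$ from $T(0)$ degree by
degree, so
\[
T=T(0)\exp\sum_k\frac{s_kq_k}{k\hbar}
=T(0)\sum_\lambda\sch_\lambda(q)\,\sch_\lambda(s/\hbar).
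\]
Thus $e^{\Phi}=T(0)\,Z(t+\hbar q,s)$, and $\Phi(0)=0$ fixes the factor $T(0)$.
\end{proof}

\section{The spectral curve and the absence of unwanted poles}\label{sec:reg}

\subsection{Construction of the curve}\label{sec:curve}
Take $\Theta=\sum_{k=-d}^e\alpha_kz^k$ with small coefficients. Near $|z|=1$
write $\psi(\Theta)=\psi_++\psi_-$, where $\psi_+$ collects the positive powers
of $z$. Then~\eqref{eq:XY} forces $X=ze^{-\psi_+}$ and $Y=z^{-1}e^{-\psi_-}$.
Put
\[
t_k=\res_{z=0}\Theta X^{k-1}dX,\qquad
s_k=\res_{z=\infty}\Theta Y^{k-1}dY\qquad(k\ge0).
\]
To first order in $\alpha$ we have $t_k=\alpha_{-k}$ and $s_k=\alpha_k$. So the
map $\alpha\mapsto(t_0,\dots,t_d,s_1,\dots,s_e)$ is invertible near the origin.
Moreover, $2\pi i\,(t_0-s_0)=-\oint_{|z|=1}\Theta\,\psi'(\Theta)\,d\Theta=0$.
Setting $t_0=0$ we obtain the unique small solution
of~\eqref{eq:XY}--\eqref{eq:ts}. It is holomorphic in $(t,s)$ and in the
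coefficients of $R$ and $P$. For $t=0$ it is
\begin{equation}\label{eq:t0}
\Theta=\sum_{k=1}^es_kz^k,\qquad Y=z^{-1},\qquad X=z/\phi(\Theta).
\end{equation}

We always take $(t,s)$ so small that $X$ and $Y$ are coordinates on their
disks, and that $\Theta$ maps the unit circle into an open disk centered at $0$
and free of zeros and poles of $R$. Equation~\eqref{eq:XY} extends $X$ to a
meromorphic function on $\C$, and
\begin{equation}\label{eq:dx}
dx=-\frac{dY}{Y}-\psi'(\Theta)\,d\Theta\qquad\text{for }|z|\ge1.
\end{equation}
So $dx$ is rational and its zeros $p_i$ lie in $|z|>1$. For generic $(t,s)$,
which we assume from now on, \eqref{eq:dx} also shows that $d\Theta(p_i)\ne0$
and that $\Theta(p_i)$ is neither a zero nor a pole of $R$. In particular,
$X(p_i)\ne0,\infty$.

\subsection{The conjugated operator}
In this section an \emph{operator} is a power series in $\hbar$ whose
coefficients are differential operators on half-differentials on $\Sigma$. It
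is \emph{regular} at a point if its coefficients are holomorphic there when
written in a local coordinate $\zeta$ and the trivialization $\sqrt{d\zeta}$.
Regular operators form a ring, in which an operator is invertible if its
$\hbar^0$-term is a nonvanishing function. Since
\begin{equation}\label{eq:L}
\cL=\frac{d\zeta}{dx}\,\partial_\zeta
+\frac12\,\partial_\zeta\Big(\frac{d\zeta}{dx}\Big),
\end{equation}
the operator $\cL$ is regular away from the $p_i$, including at the poles of
$dx$.

Put $\vartheta=e^{-\frac1\hbar\int\Theta dx}\,\hbar\cL\,
e^{\frac1\hbar\int\Theta dx}=\Theta+\hbar\cL$. Then
\[
e^{u\vartheta}=e^{u\Theta}
\exp\Big(\sum_{j\ge1}\frac{u^{j+1}\hbar^j}{(j+1)!}\,\partial_x^j\Theta\Big)
e^{u\hbar\cL}=e^{u\Theta}\sum_{r\ge0}u^rC_r,
\]
where $C_r$ is divisible by $\hbar^{\lceil r/2\rceil}$ and is regular away from
$0$, $\infty$, and the $p_i$. For a polynomial $f$ it follows that
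\begin{equation}\label{eq:calc}
f(\vartheta)=\sum_{r\ge0}f^{(r)}(\Theta)\,C_r .
\end{equation}
We take~\eqref{eq:calc} as the definition of $f(\vartheta)$ for meromorphic
$f$, and extend it $\hbar$-linearly. At a given point and a given order in
$\hbar$ it involves only a finite jet of $f$. Therefore the identities
$(f\tilde f)(\vartheta)=f(\vartheta)\tilde f(\vartheta)$ and
$f(\vartheta)X=Xf(\vartheta+\hbar)$, which hold for polynomials, hold in
general. The counterparts of~\eqref{eq:A} on the curve are thus
\[
\widetilde M=X\,\hat\phi(\vartheta+\hbar/2),\qquad
\widetilde\bA=\sum_{k=0}^eX^kf_k(\vartheta)
=\vartheta-\sum_{k=1}^es_k\widetilde M^k .
\]

\subsection{Regularity}

\begin{proposition}\label{prop:reg}
The operator $\widetilde\bA$ is regular at every point of the disk $|z|\ge1$,
including $\infty$, except for the ramification points.
\end{proposition}

By~\eqref{eq:calc}, it remains to examine the zeros and poles of $R(\Theta)$
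and the point $\infty$. So the proposition follows from the next two lemmas.

\begin{lemma}\label{lem:finite}
Let $1<|b|<\infty$, and let $a=\Theta(b)$ be a zero or a pole of $R$. Then
$\widetilde M$, and hence $\widetilde\bA$, is regular at $b$.
\end{lemma}

\begin{proof}
Write $\hat\phi(\theta)=(\theta-a)^{\pm1}\chi(\theta)$ with $\chi$ holomorphic
at $a$. The operator $\chi(\vartheta+\hbar/2)$ is regular at $b$.
By~\eqref{eq:XY}, $\zeta=X^{\mp1}$ is a local coordinate centered at $b$, and
$\eta=(\Theta-a)/\zeta$ is holomorphic and nonzero there. By~\eqref{eq:L},
$\cL=\mp(\zeta\partial_\zeta+\frac12)$. So $\vartheta+\hbar/2-a$ equals
$\zeta\circ(\eta-\hbar\partial_\zeta)$ for the upper sign and
$(\eta+\hbar\partial_\zeta)\circ\zeta$ for the lower sign. In both cases
\[
X\,(\vartheta+\hbar/2-a)^{\pm1}=(\eta\mp\hbar\partial_\zeta)^{\pm1},
\]
which is regular.
\end{proof}

\begin{lemma}\label{lem:infty}
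The operator $\widetilde\bA$ is regular at $\infty$.
\end{lemma}

\begin{proof}
Let $w=1/z$ and $\rho=\deg P$, with $\rho=0$ if $P=0$. The function $\Theta$
has a pole of order $e$ at $w=0$. By~\eqref{eq:dx}, $dx$ has a pole of order
$e\rho+1$ there, unless $P=0$, $e=1$, and $R$ has a simple pole at infinity. We
treat this \emph{exceptional case} last.

Write $O(w^k)$ for $w^k$ times an operator whose $\hbar$-coefficients are
polynomials in $w\partial_w$ with holomorphic coefficients. These classes are
stable under conjugation by meromorphic functions, so
$O(w^k)O(w^l)=O(w^{k+l})$. By~\eqref{eq:L}, $\cL=O(w^{e\rho})$. For any
constant $a$ we get $\vartheta+\hbar/2-a=(\Theta-a)(1+\hbar\,O(w^e))$, and
hence
\begin{equation}\label{eq:Rinf}
R(\vartheta+\hbar/2)=R(\Theta)\big(1+\hbar\,O(w^e)\big).
\end{equation}

For the exponential factor we use
$(\cS(\hbar\partial_\theta)P)(\theta+\hbar/2)
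=\int_0^1P(\theta+\tau\hbar)\,d\tau$. This is the only place where the choice
of the $\hbar$-deformation of $P$ matters. Put
\[
E(\tau)=e^{-\tau P(\Theta)}\exp\int_0^\tau P(\vartheta+\tau'\hbar)\,d\tau' .
\]
Then $E(0)=1$ and
\[
\frac{dE}{d\tau}=
\Big(P\big(\Theta+\hbar\cL+\tau\hbar\,(1+\partial_xP(\Theta))\big)
-P(\Theta)\Big)E .
\]
By~\eqref{eq:XY}, $1+\partial_xP(\Theta)=-\partial_x\log(YR(\Theta))
=O(w^{e\rho})$. So each term in the large brackets contains at least one factor
$\hbar\,O(w^{e\rho})$ and at most $\rho-1$ factors $\Theta$, and is therefore
$\hbar\,O(w^e)$. Solving order by order in $\hbar$ gives
$E(1)=1+\hbar\,O(w^e)$. Together with~\eqref{eq:Rinf} and~\eqref{eq:XY}, this
yields
\[
\widetilde M=Xe^{P(\Theta)}E(1)\,R(\vartheta+\hbar/2)
=Y^{-1}\big(1+\hbar\,O(w^e)\big).
\]
Thus $\widetilde M^k-Y^{-k}=\hbar\,O(w^{e-k})$ is regular for $k\le e$.
By~\eqref{eq:ts}, all the summands of
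\begin{equation}\label{eq:Ainf}
\widetilde\bA=\Big(\Theta-\sum_{k=1}^es_kY^{-k}\Big)+\hbar\cL
-\sum_{k=1}^es_k\big(\widetilde M^k-Y^{-k}\big)
\end{equation}
are regular.

In the exceptional case $X$ and $\cL$ are regular at $\infty$, and so is
$(\vartheta+\hbar/2-a)^{-1}$ for any $a$. The function $R$ is a linear function
plus simple fractions. Hence
$\widetilde M-Y^{-1}=X\big(R(\vartheta+\hbar/2)-R(\Theta)\big)$ is regular.
Since $e=1$, we conclude by~\eqref{eq:Ainf} again.
\end{proof}

\section{Higher loop equations}\label{sec:loop}

We treat the $\omega_n$ as cumulants. Introduce commuting symbols $\sJ(z)$ and
put
\[
\big\langle\sJ(z_1)\cdots\sJ(z_n)\big\rangle
=\sum_{\pi}\prod_{I\in\pi}\omega_{|I|}(z_I),
\]
where $\pi$ runs over the set partitions of $\{1,\dots,n\}$. When two factors
stand inside the same pair of colons and their arguments lie on the same local
sheet of $X$, we replace the corresponding $B$ by
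\[
B^{\rm reg}=B-\frac{dX_1dX_2}{(X_1-X_2)^2}.
\]
Arguments inside colons can then be differentiated and merged. The definition
implies Wick's rule: a product of two expressions in colons is a sum of single
expressions in colons, over all ways of pairing some factors of the first with
factors of the second on the same sheet. Each pair is replaced by
$dX_1dX_2/(X_1-X_2)^2$.

\begin{proposition}\label{prop:loop}
Let $p$ be a ramification point with involution $\sigma$, let
$\mathcal O=\sJ(z_1)\cdots\sJ(z_n)$ with $n\ge0$, and let
\[
W_r(z)=[u^r]\Big\langle\no{\exp\int_{X(z)}^{X(z)+u}\sJ}\ \mathcal O\Big\rangle,
\]
where the integral is taken on the sheet of $z$ and expanded in $u$. Then
$W_r(z)+W_r(\sigma(z))$ is holomorphic at $p$. In particular,
$\res_{z=p}X^jW_r\,dX=0$ for all $j$.
\end{proposition}

\begin{proof}
Put $\sj_\pm=(\sJ(z)\pm\sJ(\sigma(z)))/(2\,dX)$. In Wick's rule the pairs
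$\sj_+\sj_+$ and $\sj_-\sj_-$ give $\frac12(X_1-X_2)^{-2}$, and the pair
$\sj_+\sj_-$ gives zero. Let $F$ be a polynomial in $\sj_\pm$ and their
$X$-derivatives. Call $F$ \emph{good} if it is even in $\sj_-$ and
$\langle\no F\,\mathcal O\rangle$ has no pole at $z=p$ for any $\mathcal O$.
The second property persists if $\mathcal O$ also contains an expression in
colons at another point, since such expressions arise from plain products by
subtracting pairings, differentiating, and merging arguments. Good polynomials
form a vector space closed under $\partial_X$. It contains $1$ and, by (TR2),
both $\sj_+$ and $\sj_+^2-\sj_-^2$.

Expand $\no{F(\xi)}\,\no{G(X)}$ in powers of $\xi-X$ by Wick's rule, and let
$F*G$ be the constant term. \emph{If $F$ and $G$ are good, so is $F*G$.}
Indeed, by evenness each $\hbar$-coefficient of
$\langle\no{F(\xi)}\,\no{G(X)}\,\mathcal O\rangle$ is a single-valued
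meromorphic function near $\xi=X=X(p)$. Its only possible poles are $\xi=X(p)$,
$X=X(p)$, and $\xi=X$, and the first two are absent because $F$ and $G$ are
good. So it is a holomorphic function divided by a power of $\xi-X$, and the
coefficients of its expansion in $\xi-X$ are holomorphic at $X(p)$.

The pairing of $\sj_\pm(\xi)$ with $\sj_\pm^{(k)}(X)$ is
$\frac12(k+1)!\,(\xi-X)^{-k-2}$. Terms of Wick's rule in which all factors at
$\xi$ are paired have no constant term. Hence
\begin{equation}\label{eq:star}
\sj_+^{(k)}*G=\sj_+^{(k)}G,\qquad
\sj_-^2*G=\sj_-^2G+\sum_{k\ge0}\frac{\sj_-^{(k+2)}}{k+2}\,
\frac{\partial G}{\partial\sj_-^{(k)}} .
\end{equation}
By the first formula, good polynomials stay good when multiplied by $\sj_+$ and
its derivatives. In particular $\sj_+^2$ is good, and so is $\sj_-^2$.

For $G=\exp\int_X^{X+u}\sj_-\,dX$ the second formula reads
\[
\sj_-^2*G=\Big(\sj_-^2(X)-\sj_-'(X)+\frac{\sj_-(X+u)-\sj_-(X)}{u}\Big)G
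=(\partial_X-\partial_u)^2G+\frac1u\,\partial_XG .
\]
Take the part even in $\sj_-$ and write
$\cosh\int_X^{X+u}\sj_-\,dX=\sum_kV_ku^k$. We obtain
\[
(k+1)(k+2)\,V_{k+2}=\sj_-^2*V_k-V_k''+(2k+1)\,V_{k+1}',\qquad V_0=1,\quad V_1=0.
\]
By induction all $V_k$ are good. Therefore all the coefficients of
\[
e^{\int_X^{X+u}(\sj_++\sj_-)dX}+e^{\int_X^{X+u}(\sj_+-\sj_-)dX}
=2\,e^{\int_X^{X+u}\sj_+dX}\sum_kV_ku^k
\]
are good, which is the first assertion. The second follows because $X$ and the
residue at $p$ are invariant under $\sigma$.
\end{proof}

\section{The residue theorem and topological recursion}\label{sec:proof}

\subsection{The generating function and its kernel}\label{sec:kernel}
For a meromorphic $1$-form $\omega$ put
\[
\int_\gamma\omega=\sum_{k\ge1}\frac{q_k}{k}\res_{z=0}X^{-k}\omega ,
\]
so that $\int_\gamma d(X^k)=q_k$ for $k\ge1$. Define
\begin{equation}\label{eq:PhiU}
\Phi=\sum_{n\ge1}\frac1{n!}\Big(\int_\gamma\Big)^n\omega_n,\qquad
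U(z,z')=\exp\sum_{m\ge1,\,n\ge0}\frac1{m!\,n!}
\Big(\int_{z'}^z\Big)^m\Big(\int_\gamma\Big)^n\omega_{m+n}.
\end{equation}
Each integral acts on its own argument, and $B$ is replaced by $B^{\rm reg}$
when both of its arguments are integrated in the same way. We write $X=X(z)$,
$X'=X(z')$, and expand $U=\sum_rU_r(z')(X-X')^r$.

By~\eqref{eq:ts} and (TR1), $\omega^{(g)}_m$ minus the last two terms
of~\eqref{eq:main} is holomorphic at the origin. Write this regular part as
$\sum\tilde h^{(g)}_{k_1,\dots,k_m}\prod_id(X_i^{k_i})$. Then
\[
\Phi=\sum_{g,m}\frac{\hbar^{2g-2+m}}{m!}\sum_{k_1,\dots,k_m}
\tilde h^{(g)}_{k_1,\dots,k_m}\,q_{k_1}\cdots q_{k_m}.
\]
So~\eqref{eq:main} says that $\tilde h=h$, or equivalently that
$e^\Phi=Z(t+\hbar q,s)/Z(t,s)$.

\begin{lemma}\label{lem:U}
The series $U$ has the following properties.
\begin{itemize}
\item[(a)] Its Laurent expansion at the origin is $e^{-\Phi}\Gamma_te^\Phi$.
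\item[(b)] $\res_{z=p_i}X^jU_r\,dX=0$ for all $i,j,r$.
\item[(c)] The kernel
\[
K(z,z')=e^{-\frac1\hbar\int_{z'}^z\Theta dx}\,\big(U-U|_{q=0}\big)\,
\frac{\sqrt{dX\,dX'}}{X-X'}
\]
is a power series in $\hbar$ and $q$. Its coefficients are holomorphic near
every point of the diagonal of $\Sigma^2$ other than $0$ and the $p_i$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The right factor of $\Gamma_t$ shifts $q_k$ by $X^k-(X')^k$. On the regular
parts of the $\omega_n$ this replaces $\int_\gamma$ by
$\int_\gamma+\int_{z'}^z$. The left factor is the exponential of the integral
from $z'$ to $z$ of
\[
\sum_k\Big(\frac{t_k}\hbar+q_k\Big)\frac{dX}{X^{k+1}}
=\frac1\hbar\sum_k\frac{t_k\,dX}{X^{k+1}}
+\int_\gamma\frac{dX\,dX_2}{(X-X_2)^2},
\]
where $\int_\gamma$ acts on $X_2$. It restores the singular parts in the terms
$(m,n)=(1,0)$ and $(1,1)$ of~\eqref{eq:PhiU}.

(b) By the exponential formula relating moments and cumulants,
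\[
e^\Phi\,U=\Big\langle\no{\exp\int_{z'}^z\sJ}\ \no{\exp\int_\gamma\sJ}
\Big\rangle .
\]
So each $q$-coefficient of $U_r$ is obtained from the functions $W_r$ of
Proposition~\ref{prop:loop} by taking residues at $z_1=\dots=z_n=0$ and linear
combinations.

(c) Since $B^{\rm reg}=d_1d_2\log\frac{z_1-z_2}{X_1-X_2}$, we have
\[
\exp\Big(\frac12\int_{z'}^z\!\int_{z'}^zB^{\rm reg}\Big)
\frac{\sqrt{dX\,dX'}}{X-X'}=\frac{\sqrt{dz\,dz'}}{z-z'} .
\]
Hence $K=(e^S-e^S|_{q=0})\sqrt{dz\,dz'}/(z-z')$, where $S$ is the exponent of
$U$ without the genus zero terms with $(m,n)=(1,0)$ and $(2,0)$. This $S$ is a
power series in $\hbar$ and $q$ without constant term. By (TR1), its
coefficients are holomorphic near the diagonal away from $0$ and the $p_i$.
They vanish at $z=z'$, which cancels the pole. The argument also applies at
$\infty$, because $\sqrt{dz\,dz'}/(z-z')$ is M\"obius invariant.
\end{proof}

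\subsection{Verification of the evolution equation}
In this subsection we fix $s$ such that $(0,s)$ is generic, and let $t$ vary
near $0$. All the objects above are holomorphic in $t$, and we identify them
with their Taylor series when needed. In particular, $\Phi\in\Lambda[[q]]$. For
an operator $D$ acting in the variable $z$, define the $1$-form
\[
\cW[D]=\big(DK(z,z')\big)\big|_{z'=z}.
\]

\begin{lemma}\label{lem:W}
Let $k\ge0$, and let $f$ be a meromorphic function on $\C$ with poles only at
the poles of $R$. Put $A=X^kf(\hbar\cL)$ and $\widetilde A=X^kf(\vartheta)$.
Then $\res_{z=p_i}\cW[\widetilde A]=0$ for all $i$, and
\begin{equation}\label{eq:contour}
\frac1{2\pi i}\oint_{|z|=1}\cW[\widetilde A]
=e^{-\Phi}\widehat A_te^\Phi-\big(e^{-\Phi}\widehat A_te^\Phi\big)\big|_{q=0}.
\end{equation}
\end{lemma}

\begin{proof}
First let $f$ be a polynomial. By the definitions of $\vartheta$ and $K$,
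\[
\cW[\widetilde A]=\Big[A\Big(\big(U-U|_{q=0}\big)
\frac{\sqrt{dX\,dX'}}{X-X'}\Big)\Big]_{z'=z}.
\]
This is a finite linear combination of the forms $X^j(U_r-U_r|_{q=0})\,dX$, so
its residues at the $p_i$ vanish by Lemma~\ref{lem:U}(b). Its only pole in the
unit disk is $z=0$, and the residue there is the right hand side
of~\eqref{eq:contour} by Lemma~\ref{lem:U}(a) and~\eqref{eq:BF}.

For general $f$, fix a monomial in $\hbar$ and $q$. By~\eqref{eq:calc}, its
coefficient in $\cW[\widetilde A]$ is a finite sum
$\sum_rf^{(r)}(\Theta)\kappa_r$, where the forms $\kappa_r$ are meromorphic on
$\C$ and independent of $f$. Its residue at $p_i$ depends only on a finite jet
of $f$ at $\Theta(p_i)$, so it vanishes by the polynomial case.

To prove~\eqref{eq:contour}, replace $f$ by its Taylor polynomials at $0$. They
converge with all derivatives on $\Theta(\{|z|=1\})$, uniformly for $t$ near
$0$. So the Taylor coefficients in $t$ of the left hand side converge to those
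for $f$. On the right hand side, the monomial $\theta^l$ contributes $\hbar^l$
times $\widehat{X^k\cL^l}$, an operator of degree $k$ independent of $\hbar$.
In the coefficient of a fixed monomial in $t$ and $q$, its contribution
therefore has $\hbar$-order at least $l-\mathrm{const}$. So every coefficient
of the right hand side stabilizes at its value for $f$.
\end{proof}

\begin{proposition}\label{prop:formal}
If $(0,s)$ is generic, then $h^{(g)}_{k_1,\dots,k_m}$ is the Taylor series of
$\tilde h^{(g)}_{k_1,\dots,k_m}$ at $t=0$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:W} applies to each $\hbar$-coefficient of the functions $f_k$
in~\eqref{eq:A}, and hence to $\bA$. By Proposition~\ref{prop:reg} and
Lemma~\ref{lem:U}(c), the form $\cW[\widetilde\bA]$ is holomorphic on the disk
$|z|\ge1$ away from the $p_i$. Its residues at the $p_i$ vanish. By the residue
theorem its integral over $|z|=1$ is zero. So~\eqref{eq:contour} shows that
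$e^{-\Phi}\widehat\bA_te^\Phi$ does not depend on $q$, and
Lemma~\ref{lem:unique} applies.
\end{proof}

\subsection{From formal to analytic parameters}
It remains to prove convergence and to reach all small generic $(t,s)$. For
special $\phi$ there may be no generic point with $t=0$, so we also vary one
coefficient of $\phi$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Write $R=\prod_i(1-\beta_i\theta)^{\epsilon_i}$ with $\epsilon_i=\pm1$. Let
$\beta$ be the coefficient of $\theta$ in $P$ if $P\ne0$, and let
$\beta=\beta_1$ otherwise. (If $\phi=1$, then $X=z$, every point with $s_e\ne0$
is generic, and $\beta$ is not needed.) Let $\Pi$ be a small polydisk in the
variables $(t,s,\beta)$, centered at $t=s=0$ and the given value of $\beta$.

\emph{There is a generic point $(0,s^*,\beta^*)\in\Pi$.} We use~\eqref{eq:t0}.
Choose $s^*$ with $s^*_e\ne0$, and rescale it so that no critical value of
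$\Theta$ is a zero or a pole of $R$. This persists for nearby $\beta$. The
finite zeros of $dx$ are the solutions of $z\,\Theta'(z)\,\psi'(\Theta)=1$. The
$\beta$-derivative of the left hand side does not vanish at any solution,
because $\partial_\beta\psi'$ is $1$ or $-\epsilon_1(1-\beta\theta)^{-2}$. By
Sard's theorem all solutions are simple for almost all $\beta$. Finally, $dx$
can vanish at $\infty$ only in the exceptional case of Lemma~\ref{lem:infty},
and only if $\sum_i\epsilon_i/\beta_i=0$. This excludes at most one value of
$\beta$.

\emph{The series converge.} The coefficient of a monomial of degree $\ell$ in
$t$ in $h^{(g)}_{k_1,\dots,k_m}$ comes from terms of $\log Z$ of weight
$n\le d\ell+\sum k_i$ in each set of times. Such a term contains at most $n$
factors $t_j/\hbar$ and at most $n$ factors $s_j/\hbar$, and each $\beta$ comes
with a factor $\hbar$. So this coefficient is a polynomial in $(s,\beta)$ of
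degree at most $3n+2g$.

Choose $\varepsilon>0$ and a closed ball $V$ centered at $(s^*,\beta^*)$ such
that all points with $|t_k|\le\varepsilon$ and $(s,\beta)\in V$ are generic. By
Proposition~\ref{prop:formal} and Cauchy's estimates, our polynomial is
$O(\varepsilon^{-\ell})$ on $V$. When a ball is dilated by a factor $c>1$, the
maximum modulus of a polynomial of degree $l$ grows by a factor of at most
$c^l$. Choose $c$ so that the dilated ball contains all values of $(s,\beta)$
occurring in $\Pi$. There our polynomial is $O((c^{3d}/\varepsilon)^\ell)$.
Hence all the series $h$ converge to holomorphic functions on the polydisk
$\Pi'=\Pi\cap\{|t_k|<\varepsilon c^{-3d}\}$.

\emph{The generic points of $\Pi'$ form a connected open set.} Let $w=1/z$ and
$Q=\prod_aw^e(\Theta-a)$, where $a$ runs over the zeros and poles of $R$ in
$\C$. Let $\nu=e\rho+1$ as in Lemma~\ref{lem:infty}, or $\nu=0$ in the
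exceptional case. For $s_e\ne0$ the function $w^{\nu+1}Q^2\,dx/dw$ is
holomorphic on $|w|\le1$ and has no zeros on $|w|=1$. Genericity means exactly
that its zeros in this disk are simple. This is the nonvanishing of a
discriminant, which is holomorphic and not identically zero on the connected
set $\Pi'\cap\{s_e\ne0\}$.

On the generic set both $h$ and $\tilde h$ are holomorphic, the latter
by~\eqref{eq:TR}. They agree near $(0,s^*,\beta^*)$ by
Proposition~\ref{prop:formal}, and therefore everywhere on this set.
\end{proof}

\begin{remark}\label{rem:double}
The theorem extends to the case where $R(\Theta)$ has a double zero or pole at
a point $b$ with $1<|b|<\infty$, provided that $b$ is counted among the
ramification points. In the notation of Lemma~\ref{lem:finite}, $b$ is then a
simple critical point of $\zeta$, and $\Theta\,dx=\mp\eta\,d\zeta+a\,dx$. The
last term does not affect~\eqref{eq:TR}. The function $\eta$ is $Y^{\mp1}$
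times a nonvanishing function of $\Theta$, and $d\Theta(b)=0$, so
$d\eta(b)\ne0$. Hence~\eqref{eq:TR} is continuous in the parameters at such a
point, and~\eqref{eq:main} follows by passing to the limit.
\end{remark}

\section{Specializations and examples}

\subsection{The weight \texorpdfstring{$\phi=1+\theta$}{1+theta}}
This is the two-matrix model. With $\xi=1/X$, the computation of
Lemma~\ref{lem:finite} holds globally. In the trivialization $\sqrt{d\xi}$ it
gives
\[
\widetilde\bA=\Theta+\hbar\cL
-\sum_{k=1}^es_k\big(Y^{-1}-\hbar\partial_\xi\big)^k .
\]
In $1\le|z|<\infty$ this operator is visibly singular only at the zeros of
$d\xi$.

\subsection{The \texorpdfstring{$(0,3)$}{(0,3)}-case}
For general $\phi$ put $A_0=\Theta-\sum_ks_kY^{-k}$ and
$A_1=1-\psi'(\Theta)\sum_kks_kY^{-k}$. The part of $\cW[\widetilde\bA]$ that is
linear in $\hbar$ and quadratic in $q$ is obtained by applying
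$\frac12\int_\gamma\int_\gamma$, in the variables $z_1$ and $z_2$, to
\[
A_0(z)\,\omega^{(0)}_3(z,z_1,z_2)+A_1(z)\,\frac{B(z,z_1)B(z,z_2)}{dx(z)} .
\]
By~\eqref{eq:TR}, the residue of the first term at $p_i$ is
$-\res_{z=p_i}\frac{dA_0}{d\Theta}\frac{B(z,z_1)B(z,z_2)}{dx}$.
By~\eqref{eq:dx}, $dA_0=A_1\,d\Theta$ at $p_i$. So the two residues cancel, as
Lemma~\ref{lem:W} predicts.

\end{document}
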